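# Shortest paths in weighted disk graphs: a short proof and an $O(n\log^3 n)$ bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Oh and Xue proved that a shortest path tree in a Euclidean-weighted disk graph can be computed in $O(n\log^4 n)$ time. We give a short proof, which also improves the bound to deterministic $O(n\log^3 n)$. The algorithm is Dijkstra's, except that each vertex asks for its best settled neighbor at a few scheduled times. One elementary geometric statement, independent of the source, shows that $O(n)$ such queries suffice.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane, where each $v\in P$ has a radius $r_v>0$. Call $u$ and $v$ *neighbors*, written $u\sim v$, if $|uv|\le r_u+r_v$. In particular, $v\sim v$. The *weighted disk graph* joins distinct neighbors $u,v$ by an edge of length $|uv|$. Its shortest path distance satisfies $d(u,v)\ge |uv|$, with equality for neighbors. Given a source $s$, we want all distances $d(v):=d(s,v)$ and a shortest path tree.

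**Previous results.** For equal radii, Wang and Xue [14] gave an $O(n\log^2 n)$ algorithm, which Brewer and Wang [4] improved by a factor of $\log\log n$. For arbitrary radii, Kaplan, Katz, Saban and Sharir [9] obtained $O(n\log^6 n)$ expected time. An, Oh and Xue [1] obtained deterministic $O(n\log^4 n)$ time, and $O(n\log^2 n\log\Psi)$ time for radii in $[1,\Psi]$.

Wang [13] later proposed a different, conceptually simple framework based on fully dynamic additively weighted nearest neighbor search. With a new data structure, he announced $O(n\log^3 n\log\log n)$ expected time. The arXiv version of [13] reports an error that invalidates that paper's primary result. The earlier fully dynamic structures [10, 11] rest on randomized shallow cuttings and take $O(\log^4 n)$ amortized expected time per deletion. They therefore do not give the deterministic theorem of [1].

**What is new.**

> **Theorem 1.** For arbitrary radii, all distances from $s$ and a shortest path tree can be computed deterministically in $O(n\log^3 n)$ time.

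This implies the main theorem of [1], and the bound is also smaller than the one announced in [13]. We use the real RAM with square roots, without the floor function needed in [1].

The proof in [1] uses a compressed quadtree, a heavy path decomposition, canonical paths, two different lazy update schemes and a post-processing phase. We replace these by one scheduling rule and one static statement, Proposition 3. No geometric data structure has to support deletions. Sections 2–4 contain the whole proof. Section 5 is a supplement that recovers the bound of [1] for radii in $[1,\Psi]$.

**Tools.** We use two classical deterministic static data structures.

- **Weighted nearest neighbors** [6, 7]. Given $m$ points $x$ in the plane with real weights $w(x)$, after $O(m\log m)$ preprocessing one can find a minimizer of $w(x)+|xq|$ for any query point $q$ in $O(\log m)$ time.
- **Range trees** [3, Chapter 5], with a minimum stored at each node. Given $m$ weighted points in $\mathbb R^3$, after $O(m\log^2 m)$ preprocessing one can find a minimum-weight point in any axis-parallel box in $O(\log^3 m)$ time.

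**Credit.** The search method of Section 2, inequality (1), and the use of cells and alarms come from [1], which builds on [9, 14]. We reprove what we need. Delaying the relaxation of long edges is a familiar idea; see, for example, [12]. Choosing one neighbor per cone goes back to Yao [15] and Clarkson [5], and was used for disk graph spanners in [8].

## 2. Searching among neighbors

Let $S\subseteq P$, and give each $x\in S$ a real *key* $k(x)$. For $v\in P$ we use two queries, each of which may answer "none".

- $\mathrm{First}(v,t)$ returns a neighbor $x\in S$ of $v$ of smallest key subject to $k(x)\ge t$.
- $\mathrm{Best}(v)$ returns a neighbor $x\in S$ of $v$ minimizing $k(x)-r_x+|xv|$.

**Lemma 2.** *A fixed set $S$ can be preprocessed in $O(|S|\log^2 n)$ time so that both queries take $O(\log^2 n)$ time. If $S$ grows by insertions, then queries take $O(\log^3 n)$ time and all insertions together take $O(n\log^3 n)$ time.*

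*Proof.* Build a balanced binary tree on $S$, sorted by key. At each node, store two nearest neighbor structures for the points below it, one with weights $-r_x$ and one with weights $k(x)-r_x$. The first decides whether there is a neighbor of $v$ below the node, since $x\sim v$ means $|xv|-r_x\le r_v$.

The points with key at least $t$ form $O(\log n)$ subtrees. To answer $\mathrm{First}(v,t)$, find the leftmost of these that contains a neighbor of $v$, and descend to its leftmost such neighbor. This takes $O(\log n)$ tests.

To answer $\mathrm{Best}(v)$, let $u=\mathrm{First}(v,-\infty)$, and answer "none" if $u$ does not exist. Using the second structures of $O(\log n)$ subtrees, find the $x$ minimizing $k(x)-r_x+|xv|$ among *all* points with $k(x)\ge k(u)$. This range includes every neighbor of $v$ in $S$. The minimizer is itself a neighbor, because comparing it with $u$ gives
$$|xv|-r_x\le |uv|-r_u+k(u)-k(x)\le r_v .$$

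For insertions, use the logarithmic method [2]. Keep $S$ partitioned into static structures whose sizes are distinct powers of two, and merge equal sizes by rebuilding. Each point takes part in $O(\log n)$ rebuilds. Each query takes the best of $O(\log n)$ answers. ∎

## 3. The algorithm

Suppose $p$ precedes $v$ on a shortest path. Dijkstra's algorithm does not have to relax $pv$ at time $d(p)$. It is enough that $v$ inspects its settled neighbors at some time in $(d(p),d(v)]$. The following proposition lets us hit this interval without knowing $p$.

A *group* is a nonempty set $W\subseteq P$ together with a number $\delta_W>0$, called its *step*.

**Proposition 3.** *In $O(n\log^3 n)$ time one can compute a family of groups, of total size $O(n)$, with the following properties.*

**(A)** *Any two members $u,v$ of a group $W$ satisfy $d(u,v)\le 40\,\delta_W$.*

**(B)** *For every ordered pair $(p,v)$ of distinct neighbors with $|pv|>r_v-r_p$, there are a group $W\ni v$ and a vertex $x\in W$ such that $\delta_W\le |pv|$ and $d(p,x)<|pv|$.*

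We prove this in Section 4. Given the groups, the algorithm is as follows.

Give every neighbor $v$ of $s$ the label $\ell(v)=|sv|$, and the parent $s$ if $v\ne s$. All other labels are $\infty$. A priority queue holds events ordered by *time*, with ties broken arbitrarily. Every unsettled vertex $v$ with a finite label is an event with time $\ell(v)$. The other events are *alarms*, and initially there are none.

> While the queue is nonempty, extract an event of minimum time.
>
> - **A vertex $x$.** Settle $x$, and insert it into the structure of Lemma 2 with key $\ell(x)+r_x$. For each group $W$ in which $x$ is the first member to be settled, create alarms for $W$ at the times $\ell(x)+j\delta_W$, for $j=0,1,\dots,41$.
> - **An alarm for $W$.** For each unsettled $v\in W$, compute $u=\mathrm{Best}(v)$. If $u$ exists and $\ell(u)+|uv|<\ell(v)$, lower $\ell(v)$ to this value and make $u$ the parent of $v$.

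By the choice of keys, $\mathrm{Best}(v)$ minimizes $\ell(u)+|uv|$ over the settled neighbors $u$ of $v$.

**Proof of Theorem 1.** Each group has at most 42 alarms. So there are $O(n)$ queries, insertions and queue operations, and they take $O(n\log^3 n)$ time.

Every finite label is the length of a walk from $s$, so $\ell(v)\ge d(v)$ always holds. We prove the following claim by induction on $d(v)$.

> **Claim.** Every vertex $v$ reachable from $s$ is settled with label $d(v)$, before any event of time greater than $d(v)$ is extracted.

This is clear if $v\sim s$. Otherwise, take a shortest path from $s$ to $v$ with the fewest edges, and let $w,p,v$ be its last three vertices. Then $w\not\sim v$, since otherwise we could skip $p$. Hence
$$|wv|>r_w+r_v\qquad\text{and}\qquad |pv|\ge |wv|-|wp|>r_v-r_p. \tag{1}$$
Take $W$ and $x$ from (B). Then $d(x)\le d(p)+d(p,x)<d(v)$, so the claim holds for both $x$ and $p$.

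Let $y$ be the first member of $W$ to be settled, and let $t$ be its label. The claim for $x$ gives $t\le d(x)<d(v)$. Property (A) gives $t\ge d(y)\ge d(v)-40\delta_W$. Therefore $W$ has an alarm whose time lies in
$$(d(v)-\delta_W,\ d(v)]\ \subseteq\ (d(p),\ d(v)].$$

This alarm has been created once $x$ is settled, so it is extracted before any event of time greater than $d(v)$. When it is extracted, $p$ is already settled with label $d(p)$, by the claim for $p$.

If $v$ is already settled at that moment, its label is at most $d(v)$, and we are done. Otherwise the alarm ensures $\ell(v)=d(p)+|pv|=d(v)$, and then $v$ is extracted before any event of greater time. This proves the claim.

All final labels are therefore correct. Since edge lengths are positive, the parents form a shortest path tree. ∎

## 4. The groups: proof of Proposition 3

### 4.1 Definition

Fix twelve evenly spaced unit vectors $e$. Let $C_e$ be the closed cone of vectors within $15^\circ$ of $e$. These cones cover the plane, and $\langle z,e\rangle\ge 0.96\,|z|$ for $z\in C_e$.

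For each $u\in P$ and each $e$, select two vertices, if they exist, breaking ties arbitrarily.

- $a_e(u)$ minimizes $\langle x-u,e\rangle$ among all $x\ne u$ with $x-u\in C_e$ and $\langle x-u,e\rangle\le 0.95\,r_x$.
- $b_e(u)$ minimizes $r_x$ among all $x\sim u$ with $r_x\ge 4r_u$ and $\langle x-u,e\rangle\ge 0.9\,r_x$.

Roughly, looking from $u$ in direction $e$, the vertex $a_e(u)$ is the nearest center whose disk has $u$ well inside it. The vertex $b_e(u)$ is the smallest much larger neighbor whose boundary passes near $u$.

**Pair groups.** For each $u$ and each $x=a_e(u)$, form the group $\{u,x\}$ with step $|ux|/2$. There are at most $12n$ such groups. Since $0.96|ux|\le0.95r_x$, we have $u\sim x$, so (A) holds.

**Cells.** Partition $P$ greedily into classes: if $\rho$ is the smallest remaining radius, the next class consists of the points with radii in $[\rho,2\rho)$. Call $\rho$ its *scale*. Any two scales differ by a factor of at least 2.

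In the same greedy way, cut each class into half-open vertical strips of width $\rho$, and cut each strip into half-open squares of side $\rho$. The points of the class in one square form a *cell* of scale $\rho$. Each cell is a clique, and the squares of one class are disjoint.

**Cell groups.** The *reference radii* of $u$ are $r_u$ and the radii of the vertices $b_e(u)$. The vertex $u$ *joins* a cell of scale $\rho$ if

- the cell contains a neighbor of $u$, and
- $R/2<\rho\le 100R$ for some reference radius $R$ of $u$.

The vertices that join the cell form a group with step $\rho/4$. Write $W(v)$ for the group of the cell containing $v$. That cell has scale in $(r_v/2,r_v]$. Hence the step of $W(v)$ is at most $r_v/4$, and
$$u\sim v\ \text{ and }\ R\le r_v\le100R\ \text{ for a reference radius $R$ of }u\quad\Longrightarrow\quad u\in W(v). \tag{2}$$
In particular, $v\in W(v)$.

If $u$ joins a cell of scale $\rho$, then $r_u\le R<2\rho$, so $u$ has a neighbor in the cell at distance less than $4\rho$. Any two members of the group are thus at graph distance at most $4\rho+2\rho+4\rho=10\rho$. This proves (A).

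The square of such a cell also lies within distance $6\rho$ of $u$. By comparing areas, $u$ joins $O(1)$ cells of each scale. It has at most 13 reference radii, and each allows at most 8 scales. So the groups have total size $O(n)$.

### 4.2 Property (B)

The next lemma says that when a disk lies near the boundary of a larger neighbor but is not in its group, a disk of intermediate size links the two.

**Lemma 4.** *Suppose $u\sim v$, $r_u\le r_v$, $|uv|\ge0.95\,r_v$ and $u\notin W(v)$. Then $u$ and $v$ have a common neighbor $x$ with*
$$u\in W(x),\qquad 4r_u\le r_x<r_v/100,\qquad |xv|<|uv|.$$

*Proof.* By (2), $r_v>100r_u$. Choose $e$ with $v-u\in C_e$. Then $\langle v-u,e\rangle\ge0.96\cdot0.95\,r_v>0.9\,r_v$, so $v$ is a candidate for $b_e(u)$. Thus $x=b_e(u)$ exists and $4r_u\le r_x\le r_v$. Since $r_x$ is a reference radius of $u$, (2) gives $u\in W(x)$ and $r_v>100r_x$.

We have $|ux|\le r_u+r_x\le1.25\,r_x<|uv|$. The angle between $x-u$ and $e$ has cosine at least $0.9/1.25=0.72$, so it is less than $45^\circ$. Hence $\angle xuv<60^\circ$, and
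$$|xv|^2<|uv|^2+|ux|\,(|ux|-|uv|)<|uv|^2 .$$
Finally, $x\sim v$ because $|xv|<|uv|\le r_u+r_v\le r_x+r_v$. ∎

Now let $p,v$ be distinct neighbors with $|pv|>r_v-r_p$. We find the group and the vertex required by (B).

**Case 1: $|pv|\le0.95\,r_p$.** Choose $e$ with $p-v\in C_e$. Then $p$ is a candidate for $a_e(v)$, so $x=a_e(v)$ exists and
$$0.96\,|vx|\le\langle x-v,e\rangle\le\langle p-v,e\rangle\le|pv|.$$
In particular, the pair group $\{v,x\}$ has step at most $|pv|$. Since $\angle pvx\le30^\circ$,
$$|px|^2\le|pv|^2+|vx|\,(|vx|-\sqrt3\,|pv|)<|pv|^2 .$$
So $|px|<|pv|<r_p$. Thus $p\sim x$ and $d(p,x)<|pv|$, as required.

In the two remaining cases $|pv|>0.95\,r_p$. Together with $r_v<|pv|+r_p$, this gives $\max(r_p,r_v)<4|pv|$. Hence every group $W(z)$ with $r_z\le\max(r_p,r_v)$ has step at most $|pv|$. We use only such groups.

**Case 2: $|pv|>0.95\,r_p$ and $r_v\le r_p$.** If $v\in W(p)$, take the group $W(p)$ and the vertex $p$. Otherwise, Lemma 4 applied to the pair $(v,p)$ gives $x\sim p$ with $v\in W(x)$, $r_x<r_p$ and $|px|<|pv|$. Take $W(x)$ and $x$.

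**Case 3: $|pv|>0.95\,r_p$ and $r_p<r_v$.** Take the group $W(v)$. If it contains $p$, we are done. Otherwise $r_p<r_v/100$ by (2), and so $|pv|>0.99\,r_v$. Choose $u$ of largest radius subject to
$$u\sim v,\qquad r_u<r_v/100,\qquad d(p,u)\le2r_u .$$
Such a vertex exists, because $p$ qualifies. We have $d(p,u)<0.02\,r_v<|pv|$, so it remains to show that $u\in W(v)$.

Suppose not. Since $|uv|\ge|pv|-d(p,u)>0.97\,r_v$, Lemma 4 gives a common neighbor $x$ of $u$ and $v$ with $4r_u\le r_x<r_v/100$. Then
$$d(p,x)\le2r_u+(r_u+r_x)\le2r_x,$$
contradicting the choice of $u$. This proves (B).

### 4.3 Computing the groups

The cells are found by sorting. Each of the three remaining tasks takes $O(n\log^3 n)$ time.

*The vertices $a_e(u)$.* Represent each $x$ by its two coordinates in the basis given by the boundary rays of $C_e$, and by the third coordinate $\langle x,e\rangle-0.95r_x$. Give it weight $\langle x,e\rangle$. The conditions defining $a_e(u)$ bound each coordinate on one side, and $x\ne u$ means that at least one of the first two inequalities is strict. So two range tree queries find $a_e(u)$.

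*The vertices $b_e(u)$.* Visit the points $u$ in decreasing order of $\langle u,e\rangle$. Store the growing set $\{x:\langle x,e\rangle-0.9r_x\ge\langle u,e\rangle\}$ in the structure of Lemma 2, with keys $r_x$. Then $b_e(u)=\mathrm{First}(u,4r_u)$.

*The cells joined by $u$.* Number the cells in order of scale. Build the static structure of Lemma 2 on $P$, with cell numbers as keys. Each reference radius of $u$ specifies an interval of cell numbers, found by binary search. Successive First queries list the cells in that interval that contain a neighbor of $u$. This takes one query per listed cell, plus one, so $O(1)$ queries per vertex.

This completes the proof of Proposition 3, and hence of Theorem 1. ∎

## 5. Supplement: bounded radius ratio

A small change to the algorithm gives the other theorem of [1]. The proof looks back two edges instead of one, as in [1, 14].

**Theorem 5** ([1]). *If all radii lie in $[1,\Psi]$, where $\Psi\ge2$, a shortest path tree can be computed in $O(n\log^2 n\log\Psi)$ time.*

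*Proof.* Use cell groups only. Let $u$ join every cell of scale $\rho>r_u/2$ that contains a neighbor of $u$. Property (A) holds as before. There are $O(\log\Psi)$ scales, so the groups have total size $O(n\log\Psi)$. They are listed by static First queries as in Section 4.3. Now both ends of every edge lie in the group of the end with larger radius.

Run the algorithm without the insertion-only structure. Instead, at each alarm for $W$, build the static structure of Lemma 2 on all members $x\in W$ with finite labels, settled or not, using keys $\ell(x)+r_x$. Use it for the queries of that alarm. An alarm then costs $O(|W|\log^2 n)$ time, which gives the stated bound.

We prove the Claim of Section 3 by the same induction, with the same $w,p,v$. Put $M=\max(r_w,r_p,r_v)$. There are groups $W_1\ni w,p$ and $W_2\ni p,v$ with steps at most $M/4$. The earlier argument, with $x=p$, gives an alarm for $W_2$ with time in $(d(v)-M/4,\,d(v)]$, extracted before any event of time greater than $d(v)$. It suffices to show that $\ell(p)=d(p)$ when this alarm is extracted.

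If $w=s$, this holds from the start. Otherwise, apply (1) to $w,p,v$ and to the preceding triple on the path. This gives
$$d(v)-d(w)\ge|wv|>r_w+r_v\qquad\text{and}\qquad d(v)-d(w)>|wp|>r_p-r_w .$$
Hence $d(v)-d(w)>M/2$.

By (A) and the claim for $w$, the first alarm for $W_1$ has time in $[d(w)-40\delta_{W_1},\,d(w)]$. So $W_1$ has an alarm with time in $(d(w),\,d(w)+M/4]$. By the claim for $w$, this alarm is created before any event of time greater than $d(w)$ is extracted, and it is extracted after $w$ is settled. It therefore ensures $\ell(p)=d(p)$, and it precedes the alarm for $W_2$, whose time is larger. ∎
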